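\documentclass[english,a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{cite}

\begin{document}

\title{Massive Wormholes and the Minimal Throat Radius\\ in General Relativity with the Trace Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trace anomaly constrains semi-classical gravity independently of the quantum state. We study static, spherically symmetric wormholes supported by the full anomaly, with arbitrary central charges $a,c>0$. For every throat area above $\min(8a/3,\,4c)$ in Planck units and every sufficiently large mass, we construct a smooth, geodesically complete wormhole with two asymptotically flat ends. Its exterior differs from the Schwarzschild metric only at order $r^{-4}$, and not at all if $a=c$. Conversely, we prove that for $a<3c/2$ every throat has area larger than $8a/3$, whatever the redshift function or the equation of state. This determines the possible throat areas exactly in a range that includes the field content of the Standard Model. The ratio $3/2$ is optimal. From this ratio on, we prove that the area exceeds $4c/3$.
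\end{abstract}

\section{Introduction}

A traversable wormhole in General Relativity (GR) needs a source that violates the null energy condition \cite{MT}, and quantum fields are the natural candidate. Their renormalized stress-energy tensor, however, is a non-local and state-dependent functional of the metric. General statements are therefore scarce. The best known ones follow from quantum inequalities and constrain wormholes much larger than the Planck length \cite{FR}.

For conformal fields, the trace of this tensor is known on every background and in every state \cite{Duff}. It consists of a Gauss-Bonnet (Type A) term with coefficient $\alpha$ and a Weyl-squared (Type B) term with coefficient $\lambda$ \cite{DS}. By adding one assumption on the traceless part, exact black holes have been obtained for the Type A anomaly \cite{Cai,Fernandes}, and recently for the full anomaly with a tuned cosmological constant \cite{AnChen}. Under other assumptions the horizon is replaced by a throat \cite{BSS,Arrechea,Beltran}. In Refs. \cite{Arrechea,Beltran} the exterior is close to the Schwarzschild one, but a curvature singularity lies behind the throat.

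Regular wormholes supported by the anomaly were found by Calz\`a, Casalino and Sebastiani \cite{CCS}. Their first solution requires $\lambda=0$. The second allows any $\alpha,\lambda$ and has throat radius $r_0^2>32\pi\alpha/3$, but it is not asymptotically flat, since $g_{tt}\propto r^2$. Mehdizadeh, Ziaie and Lobo \cite{MZL} then obtained an asymptotically flat solution with $\lambda\neq0$ and $r_0^2>16\pi\lambda$. It has constant $g_{tt}$, so it exerts no Newtonian attraction. For non-constant $g_{tt}$ they treated the Type A anomaly with vanishing energy density, and the full anomaly near the throat. To our knowledge, two questions have remained open. Does the full anomaly admit a complete wormhole that looks like an ordinary mass from outside? And do the above restrictions on $r_0$ come from the Ansatz or from the anomaly itself?

Here we address both. Let $\alpha,\lambda>0$ and
\begin{equation}
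r_*^2=\min\left(\frac{32\pi\alpha}{3}\,,\;16\pi\lambda\right).\label{rstar}
\end{equation}
We first show that every $r_0>r_*$ is the throat radius of smooth wormholes with Schwarzschild asymptotics, of any sufficiently large mass. We then show, without any Ansatz, that every static, spherically symmetric and asymptotically flat wormhole has $r_0>r_*$ if $\alpha<3\lambda/2$, and $r_0>r_*/\sqrt3$ otherwise.

The field equation is set up in Sec. {\bf 2}. In Sec. {\bf 3} we recall the known throats and build the new wormholes around them. The lower bound is proved in Sec. {\bf 4}, and Sec. {\bf 5} discusses the results and their limits.

We work in Planck units, with $G_N$, $\hbar$ and the speed of light equal to one, and with signature $(-+++)$.

\section{Trace anomaly}

We consider the semi-classical equations
\begin{equation}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle\,,\qquad
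\langle T^\mu{}_\mu\rangle=\lambda C^2-\alpha G\,,\label{feq}
\end{equation}
where $C^2$ is the square of the Weyl tensor and $G$ is the Gauss-Bonnet invariant. The usual central charges are $a=16\pi^2\alpha$ and $c=16\pi^2\lambda$. As in Refs. \cite{Cai,Beltran,CCS,MZL}, the local $R^2$ counter-term is chosen so that no $\Box R$ term appears. Taking the trace gives
\begin{equation}
R+8\pi\left(\lambda C^2-\alpha G\right)=0\,.\label{trace}
\end{equation}
Conversely, by the Bianchi identity, a metric obeying (\ref{trace}) defines a conserved source with the anomalous trace. This is the meaning of ``solution'' in Refs. \cite{CCS,MZL}, and we adopt it too.

To cover both sides of a throat we use the proper distance $l$,
\begin{equation}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2\,.\label{metric}
\end{equation}
A prime denotes $d/dl$, and we set
\begin{equation}
v=r'\,,\qquad u=\frac{rN'}{N}\,.
\end{equation}
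The sectional curvatures of the $tl$, $t\theta$, $l\theta$ and $\theta\phi$ planes are, in this order,
\begin{equation}
A=-\frac{N''}{N}\,,\qquad B=-\frac{uv}{r^2}\,,\qquad P=-\frac{r''}{r}\,,\qquad Q=\frac{1-v^2}{r^2}\,.\label{curv}
\end{equation}
The Ricci tensor has eigenvalues $A+2B$, $A+2P$ and (twice) $B+P+Q$, and the Kretschmann scalar is $4(A^2+2B^2+2P^2+Q^2)$. With $W=A+Q-B-P$ it follows that
\begin{equation}
R=2(A+2B+2P+Q)\,,\qquad G=8(AQ+2BP)\,,\qquad C^2=\frac43W^2\,.
\end{equation}
Therefore (\ref{trace}) becomes
\begin{equation}
A+2B+2P+Q+\gamma W^2-\beta\,(AQ+2BP)=0\,,\qquad \beta=32\pi\alpha\,,\quad\gamma=\frac{16\pi\lambda}{3}\,,\label{master}
\end{equation}
and $r_*^2=\min(\beta/3,\,3\gamma)$. The energy density and the pressures are
\begin{equation}
8\pi\rho=Q+2P\,,\qquad 8\pi p=-Q-2B\,,\qquad 8\pi p_\perp=-A-B-P\,.\label{rhop}
\end{equation}

By an asymptotically flat wormhole we mean a solution of (\ref{master}) such that:
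\begin{itemize}
\item $N$ and $r$ are positive functions of class $C^2$ on the whole line;
\item $v\to\pm1$ as $l\to\pm\infty$, so that $r\to\infty$ and $Q\to0$;
\item $N$ has a finite positive limit at each end.
\end{itemize}
A value of $l$ with $v=0$ is called a critical point. The critical points form a non-empty compact set, which contains all the throats. Neither reflection symmetry nor uniqueness of the throat is assumed.

\section{Wormhole solutions}

On one side of a single throat we can write
\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{g(r)}+r^2d\Omega^2\,,\qquad f=N^2\,,\quad g=v^2\,.
\end{equation}
Let a dot stand for $r\,d/dr$, and let $z=\dot N/N$. Then
\begin{equation}
r^2A=-g(\dot z+z^2-z)-\frac{z\dot g}{2}\,,\quad r^2B=-gz\,,\quad r^2P=-\frac{\dot g}{2}\,,\quad r^2Q=1-g\,,\label{curvr}
\end{equation}
and (\ref{master}) reads
\begin{equation}
Lg-1=\frac{H}{r^2}\,,\qquad Lg\equiv\frac{z+2}{2}\,\dot g+(\dot z+z^2+z+1)\,g\,.\label{Lg}
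\end{equation}
Here $H=r^4[\gamma W^2-\beta(AQ+2BP)]$ is a polynomial in $z,\dot z,g,\dot g$ with constant coefficients. For $H=0$ this is the linear equation $R=0$, familiar from brane-world wormholes \cite{CFM,BK}.

Suppose that $z$ is constant near $r_0$, and that $g$ is smooth there with $g(r_0)=0<\dot g(r_0)$. Then $r(l)$ solves $r''=\frac12\,dg/dr$ with $r(0)=r_0$ and $r'(0)=0$, so it is smooth and even. Two copies of the solution thus join smoothly at a throat. By (\ref{rhop}), $8\pi(\rho+p)=-\dot g(r_0)/r_0^2<0$ there, and the null energy condition is violated.

We first recall two known solutions of this kind, which we call cores. The first, due to Ref. \cite{CCS}, has $z=1$. In terms of $y=3g-1$, equation (\ref{Lg}) is
\begin{equation}
(3r^2+\beta y)\,\dot y=6(\gamma-r^2y)\,,\label{ydot}
\end{equation}
and with $g(r_0)=0$ it integrates to
\begin{equation}
3r^2y+\frac{\beta}{2}y^2=6\gamma\log\frac{r}{r_0}-3r_0^2+\frac\beta2\,.\label{yint}
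\end{equation}
For $r_0^2>\beta/3$ we obtain
\begin{equation}
g=\frac{1}{3\beta}\left[\sqrt{(3r^2-\beta)^2+6\beta(r^2-r_0^2)+12\beta\gamma\log\frac{r}{r_0}}-(3r^2-\beta)\right].\label{core1}
\end{equation}
This function has a simple zero at $r_0$ and is positive for $r>r_0$. At infinity $g\to1/3$ and, by (\ref{ydot}), $\dot g\to0$.

The second core, due to Ref. \cite{MZL}, has $z=0$. Now $A=B=0$, so $\alpha$ drops out. With $s=\gamma W$, equation (\ref{master}) gives $\gamma Q=s(2-s)/3$ and $\gamma P=-s(1+s)/3$. The identity $\dot Q=2(P-Q)$ becomes $(1-s)\dot s=-3s$. For $r_0^2>3\gamma$ the solution is
\begin{equation}
g=1-\frac{r^2s(2-s)}{3\gamma}\,,\qquad r^3s\,{\rm e}^{-s}=r_0^3s_0\,{\rm e}^{-s_0}\,,\qquad s_0=1-\sqrt{1-\frac{3\gamma}{r_0^2}}\,,\label{core2}
\end{equation}
with $0<s\leq s_0<1$. Here $g(r_0)=0$ and $\dot g=-2r^2P>0$. Since $s=O(r^{-3})$, we have $g\to1$ and $\dot g\to0$.

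Hence for every $r_0>r_*$ there is a core with constant $z=z_c\in\{0,1\}$, and it satisfies
\begin{equation}
g\to\frac{1}{z_c^2+z_c+1}\,,\qquad\dot g\to0\qquad(r\to\infty)\,.\label{corelim}
\end{equation}

When $\alpha=\lambda$ a massive wormhole can be written in closed form. In this case $\beta=6\gamma$, $r_*^2=2\gamma$, and the Schwarzschild metric solves (\ref{trace}). At its photon sphere $r=3M$ it has $z=1$ and $g=1/3$. By (\ref{yint}), the first core takes these same values at exactly one radius. Identifying the two spheres, we get
\begin{equation}
M=\frac{r_0}{3}\exp\left(\frac{r_0^2}{r_*^2}-\frac12\right),\qquad
\begin{cases}
f=\dfrac{r^2}{27M^2}\,,\quad g\text{ as in (\ref{core1})}\,, & r_0\leq r\leq3M\,,\\[3mm]
f=g=1-\dfrac{2M}{r}\,, & r\geq3M\,.
\end{cases}\label{closed}
\end{equation}
The functions $N,N',r,r'$ are continuous at $r=3M$, so there is no thin shell, although the stresses have a finite jump. The interior is a continuum of photon spheres, a structure studied for classical matter in Refs. \cite{DFR,Hod}. Note that the throat grows only as $\sqrt{\log M}$.

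We now allow arbitrary $\alpha$ and $\lambda$, make the mass a free parameter and remove the jump. We fix $r_0>r_*$ and a number $\vartheta>9/4$. Below, $b$ denotes constants that depend only on $\alpha,\lambda,\vartheta$.

We begin with the exterior region $x\equiv r/M\geq\vartheta$, where we take
\begin{equation}
f=1-\frac2x\,,\qquad z=\frac{1}{x-2}\,,\qquad g=f\,(1+\eta(x))\,.
\end{equation}
Equation (\ref{curvr}) gives
\begin{equation}
r^2A=\frac{2(1+\eta)}{x}-\frac{\eta_x}{2}\,,\quad r^2B=-\frac{1+\eta}{x}\,,\quad
r^2P=-\frac{1+\eta}{x}-\frac{(x-2)\eta_x}{2}\,,\quad r^2Q=\frac2x-f\eta\,,\label{curvext}
\end{equation}
so that $Lg-1=\frac12[(2x-3)\eta]_x$. Thus (\ref{Lg}) holds for any fixed point of the map
\begin{equation}
\Gamma[\eta](x)=-\frac{2}{M^2(2x-3)}\int_x^\infty\frac{H[\eta](\tilde x)}{\tilde x^2}\,d\tilde x\,.\label{Gamma}
\end{equation}
Consider the Banach space of $C^1$ functions on $[\vartheta,\infty)$ with norm $\|\eta\|=\sup\,(x^4|\eta|+x^5|\eta_x|)$. On its unit ball the four quantities (\ref{curvext}) are bounded by $b/x$, and they change by at most $b\,x^{-4}\|\eta-\tilde\eta\|$ when $\eta$ is replaced by $\tilde\eta$. Since $H$ is a quadratic form in them,
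\begin{equation}
|H[\eta]|\leq\frac{b}{x^2}\,,\qquad|H[\eta]-H[\tilde\eta]|\leq\frac{b}{x^5}\|\eta-\tilde\eta\|\,,\qquad H[0]=\frac{192\pi(\lambda-\alpha)}{x^2}\,.
\end{equation}
Inserting these estimates in (\ref{Gamma}) and in its derivative, we find $\|\Gamma[\eta]\|\leq bM^{-2}$ and $\|\Gamma[\eta]-\Gamma[\tilde\eta]\|\leq bM^{-2}\|\eta-\tilde\eta\|$. For large $M$, therefore, $\Gamma$ is a contraction of the unit ball with ratio at most $1/2$. Its fixed point obeys
\begin{equation}
\|\eta\|\leq2\|\Gamma[0]\|\leq\frac{b\,|\alpha-\lambda|}{M^2}\,,\qquad
\eta=\frac{64\pi(\alpha-\lambda)}{M^2x^4}+O(x^{-5})\,.\label{eta}
\end{equation}
Along this solution the derivative of $Lg-1-H/r^2$ with respect to $\dot g$ is $(z+2)/2+O(M^{-2})>0$. Hence $\eta$ is smooth by the implicit function theorem.

It remains to connect the core to this exterior. Let $\tau=\log(r/M)$, $\tau_2=\log\vartheta$ and $\tau_1=\tau_2-\Delta$, and let $I=[\tau_1-1,\tau_2+1]$. The numbers $\Delta>2\delta>0$ will be fixed shortly. Since $1/(\vartheta-2)<4$, there is a smooth function $\bar z:I\to[0,4]$ equal to $z_c$ for $\tau\leq\tau_1$ and to $1/({\rm e}^\tau-2)$ for $\tau\geq\tau_2$. We also take a smooth cut-off $0\leq\chi\leq1$, supported in $(\tau_1,\tau_2)$ and equal to one on $[\tau_1+\delta,\tau_2-\delta]$. This gives a family of redshift profiles,
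\begin{equation}
z_\sigma=(1-\chi)\,\bar z+\chi\,\sigma\,,\qquad0\leq\sigma\leq2\,,
\end{equation}
and we will use $\sigma$ as a shooting parameter.

The right-hand side of (\ref{Lg}) is $M^{-2}{\rm e}^{-2\tau}H$, so we first study the limit equation $Lg=1$. In terms of $J=(z+2)^2g$ it reads
\begin{equation}
\dot J=\nu(z)\left[J_*(z)-J\right],\qquad\nu(z)=\frac{2(z^2+z+1)}{z+2}\,,\qquad J_*(z)=\frac{(z+2)^2}{z^2+z+1}\,.
\end{equation}
For $0\leq z\leq4$ we have $1\leq\nu\leq7$ and $1\leq J_*\leq4$. Let $J_\sigma$ be the solution with $z=z_\sigma$ and $J_\sigma(\tau_1)=J_*(z_c)$, which is the value dictated by (\ref{corelim}). It stays in $[1,4]$, whence $1/36\leq g\leq1$ and $|\dot J_\sigma|\leq21$. Where $\chi=1$ it relaxes exponentially to $J_*(\sigma)$, and so
\begin{equation}
|J_\sigma(\tau_2)-J_*(\sigma)|\leq3\,{\rm e}^{-(\Delta-2\delta)}+21\delta\,.
\end{equation}
Now $J_*(0)=4$ and $J_*(2)=16/7$, while the Schwarzschild value of $J$ at $\tau_2$ is
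\begin{equation}
J_S=\frac{(2\vartheta-3)^2}{\vartheta(\vartheta-2)}=3+\frac{(\vartheta-3)^2}{\vartheta(\vartheta-2)}=4-\frac{4\vartheta-9}{\vartheta(\vartheta-2)}\,.
\end{equation}
Thus $3\leq J_S<4$. The upper inequality is the condition that $\vartheta M$ exceed the Buchdahl radius $9M/4$ \cite{Buchdahl}. We can therefore fix $\Delta$ large and $\delta$ small, independently of $M$, so that
\begin{equation}
J_{\sigma=2}(\tau_2)<J_S<J_{\sigma=0}(\tau_2)\,.\label{bracket}
\end{equation}

We return to finite $M$. The equation $Lg=1$ is linear in $\dot g$, with coefficient at least one. Let $\Lambda-1$ be the maximum of the values of $|\dot g|$ that it assigns to $(\tau,\sigma,g)\in I\times[0,2]\times[0,2]$. Since $H$ is a polynomial, for large $M$ the full equation (\ref{Lg}) has, on this set, exactly one root
\begin{equation}
\dot g=F(\tau,\sigma,g,M^{-2})\label{F}
\end{equation}
in $[-\Lambda,\Lambda]$, and $F$ is smooth up to $M^{-2}=0$. By (\ref{corelim}) and (\ref{eta}), the core on $[\tau_1-1,\tau_1]$ and the exterior on $[\tau_2,\tau_2+1]$ converge in $C^1$ to solutions of $Lg=1$ as $M\to\infty$. For large $M$ both of them therefore solve (\ref{F}).

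Let $g_\sigma$ be the solution of (\ref{F}) that continues the core. By continuous dependence on data and parameters, for large $M$ it exists on $I$, and it converges to $J_\sigma/(z_\sigma+2)^2$ uniformly in $\tau$ and $\sigma$. In particular it is positive. By (\ref{bracket}), the difference between $g_\sigma(\tau_2)$ and the exterior value of $g$ has opposite signs for $\sigma=0$ and $\sigma=2$, so it vanishes for some $\sigma$. For this $\sigma$, uniqueness for (\ref{F}) shows that $g_\sigma$ coincides with the exterior on $[\tau_2,\tau_2+1]$. The three pieces thus form one smooth solution on $r\geq r_0$. We recover $N$ by integrating $z$ inwards from the exterior, and we reflect across the throat.

Since $z\geq0$, we have $0<N(r_0)\leq N<1$. Along any geodesic, energy conservation then bounds the rate of change of $t$ with the affine parameter, and hence also the spatial speed. The spatial slices are complete, so the space-time is geodesically complete.

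We have proved the following result. {\em For all $\alpha,\lambda>0$, $r_0>r_*$ and $\vartheta>9/4$ there is an $M_0$ with this property. For every $M\geq M_0$ there exists a smooth, reflection-symmetric, geodesically complete and asymptotically flat wormhole with a single throat of radius $r_0$, such that on $r\geq\vartheta M$}
\begin{equation}
f=1-\frac{2M}{r}\,,\qquad\left|\frac{g}{f}-1\right|\leq b\,|\alpha-\lambda|\,\frac{M^2}{r^4}\,.\label{result1}
\end{equation}
The ADM and Komar masses both equal $M$, and the post-Newtonian Eddington parameters take their GR values. With $\vartheta<3$ the region (\ref{result1}) contains the Schwarzschild photon sphere. For $\alpha=\lambda$ it is exactly Schwarzschild.

\section{Minimal throat radius}

We now consider an arbitrary asymptotically flat wormhole. The idea is that, on one side of a very small throat, the field equation keeps the curvature $Q$ from decaying. In this section lengths are measured in units of $\sqrt\beta$, so that (\ref{master}) is
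\begin{equation}
A(1-Q)+2P(1-B)+2B+Q+\kappa W^2=0\,,\qquad\kappa=\frac\gamma\beta=\frac{\lambda}{6\alpha}\,.\label{master1}
\end{equation}
The condition $\alpha<3\lambda/2$ means $\kappa>1/9$. We set $q=u-v$ and $w=r^2W$. The definitions (\ref{curv}) give
\begin{equation}
v'=-rP\,,\qquad ru'=uv-u^2-r^2A\,,\qquad rQ'=2v(P-Q)\,,\qquad rq'=1-q^2-w\,.\label{kin}
\end{equation}

Let $D=3-Q-2B$. Substituting $P=A+Q-B-W$ in (\ref{master1}) and completing the square in $W$, we find
\begin{equation}
-AD=\kappa W^2-2(1-B)W+3Q-2BQ+2B^2\geq3Q-2BQ+2B^2-\frac{(1-B)^2}{\kappa}\,.\label{key}
\end{equation}
Where $u=0$ we have $B=0$, and this reads $A(Q-3)\geq3Q-1/\kappa$. Hence
\begin{equation}
u=0\,,\quad Q>\max\left(3,\frac{1}{3\kappa}\right)\quad\Longrightarrow\quad N''<0\,.\label{concave}
\end{equation}
At such a point $u$ passes from positive to negative values. Where $D=0$, instead, (\ref{key}) reads $(1/\kappa-6)(1-B)^2\geq3$. Hence
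\begin{equation}
\kappa>\frac19\,,\quad0\leq B\leq1\quad\Longrightarrow\quad D\neq0\,.\label{Dnot0}
\end{equation}
This step is modelled on the ellipticity argument for the $\sigma_2$ equation of conformal geometry \cite{CGY}. Finally, (\ref{master1}) gives directly
\begin{equation}
Q=1\quad\Longrightarrow\quad2(B-1)(P-1)=3+\kappa W^2>0\,.\label{Q1}
\end{equation}

Let $r_1^2=1/3$ if $\kappa>1/9$, and $r_1^2=\kappa$ if $\kappa\leq1/9$. In each case we will define a set $\mathcal T$ of values of $l$, on which $u\leq0$. Writing $\mathcal S$ for the set of critical points in $\mathcal T$, we will verify two properties:
\begin{itemize}
\item[(i)] $\mathcal S$ is compact, and it contains every critical point with $u\leq0$ and $r\leq r_1$;
\item[(ii)] for each $l_0\in\mathcal S$ there is a finite $l_1>l_0$ such that $(l_0,l_1)\subset\mathcal T$, $u<0$ on $(l_0,l_1)$, $v(l_1)<0$ and $r(l_1)\leq r_1$.
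\end{itemize}

Consider first $\kappa>1/9$, and define
\begin{equation}
\mathcal T=\{\,l:\ u\leq0\,,\ Q>1\,,\ D<0\,\}\,.
\end{equation}
At a critical point $B=0$ and $D=3-r^{-2}$, which is non-zero by (\ref{Dnot0}). Therefore $\mathcal S=\{v=0,\ u\leq0,\ r\leq r_1\}$, and (i) holds.

Let $l_0\in\mathcal S$. If $u(l_0)=0$, then (\ref{concave}) applies at $l_0$. In any case, the strict inequalities $u<0$, $Q>1$, $D<0$ hold on a maximal interval $(l_0,l_1)$. Since $Q\to0$, the endpoint $l_1$ is finite, and one of the inequalities becomes an equality there. Suppose that $v(l_1)\geq0$, so that $B(l_1)\geq0$. We exclude the three possibilities in turn.
\begin{itemize}
\item If $D=0$, then $2B=3-Q\leq2$, which contradicts (\ref{Dnot0}).
\item If $D<0$ and $Q=1$, then $B>1$, so $v\neq0$ and hence $v>0$. By (\ref{Q1}) we have $P>1$, and (\ref{kin}) gives $Q'>0$. This is impossible, because $Q>1$ just before $l_1$.
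\item If $D<0$ and $u=0$, then $Q>3$ and (\ref{concave}) applies. This is impossible, because $u<0$ just before $l_1$.
\end{itemize}
Thus $v(l_1)<0$. Then $B\leq0$ and $D\leq0$ give $Q\geq3$, so $r^2\leq1/Q\leq1/3$ at $l_1$. This proves (ii).

For $\kappa\leq1/9$ the implication (\ref{Dnot0}) is not available, and we use a monotone quantity instead. Let
\begin{equation}
K=r\left[u(1-Q)-2(1-v)\right].
\end{equation}
Differentiating with (\ref{kin}), and then using (\ref{master1}), we get
\begin{align}
K'&=u^2(Q-1)-2v(1-v)-r^2\left[A(1-Q)+2P(1-B)+2B\right]\nonumber\\
&=u^2(Q-1)+(1-v)^2+\frac{\kappa w^2}{r^2}\,.\label{Kprime}
\end{align}
The Type B term in (\ref{Kprime}) leaves room for a correction. We put
\begin{equation}
\Psi=K+\frac{\kappa\,\varphi(q)}{r}\,,\qquad
\varphi(q)=\begin{cases}0\,,&q\leq-1\,,\\2(1+q)^2\,,&-1\leq q\leq0\,,\\2\,,&q\geq0\,.\end{cases}
\end{equation}
The function $\Psi$ is locally Lipschitz. On an interval where $u\leq0$ and $Q\geq1$, equations (\ref{kin}) and (\ref{Kprime}) give, almost everywhere,
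\begin{equation}
\frac{r^2}{\kappa}\Psi'\geq w^2+\varphi_q\,(1-q^2-w)-v\varphi\,.\label{Psiprime}
\end{equation}
We may set $\varphi_q(0)=0$ here, because $q'=0$ almost everywhere on the set $\{q=0\}$. For $q\leq-1$ the right-hand side of (\ref{Psiprime}) is $w^2$. For $q\geq0$ it is $w^2-2v$, and $v=u-q\leq0$. For $-1<q<0$ it is at least
\begin{equation}
-\frac{\varphi_q^2}{4}+\varphi_q\,(1-q^2)-v\varphi=-2(1+q)^2(q+u)\geq0\,.
\end{equation}
Hence $\Psi$ is non-decreasing on such an interval. We now define
\begin{equation}
\mathcal T=\{\,l:\ u\leq0\,,\ Q>1\,,\ \Psi\geq0\,\}\,.
\end{equation}
At a critical point with $u\leq0$ and $r^2\leq\kappa$ we have $Q\geq9$, $q=u$ and $\varphi(u)\geq2-4|u|$. Therefore
\begin{equation}
r\Psi=|u|(1-r^2)-2r^2+\kappa\varphi(u)\geq(1-5\kappa)|u|\geq0\,,
\end{equation}
and the point lies in $\mathcal S$. A critical point with $Q=1$ has $r=1$ and $\Psi\leq-2+2\kappa<0$. So $\mathcal S=\{v=0,\ u\leq0,\ Q\geq1,\ \Psi\geq0\}$ is closed, and (i) holds.

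To obtain (ii), observe that at a point with $\Psi\geq0$ and $u(1-Q)=0$,
\begin{equation}
2r^2(1-v)\leq\kappa\,\varphi(q)\,.\label{exit}
\end{equation}
If in addition $u\leq0$ and $0\leq v<1$, then $q\leq-v$ and $\varphi(q)\leq2(1-v)^2$. In that case $r^2\leq\kappa(1-v)$, and
\begin{equation}
Q\geq\frac{1+v}{\kappa}>\max\left(3,\frac1{3\kappa}\right).\label{bigQ}
\end{equation}
Let $l_0\in\mathcal S$. If $u(l_0)=0$, then (\ref{bigQ}) and (\ref{concave}) apply at $l_0$. In any case, $u<0$ and $Q>1$ on a maximal interval $(l_0,l_1)$, and $l_1$ is again finite. By monotonicity $\Psi\geq0$ on $[l_0,l_1]$, so $(l_0,l_1)\subset\mathcal T$. At $l_1$ we have $u(1-Q)=0$, and $|v|<1$ because $Q>0$. If $v(l_1)\geq0$, then (\ref{bigQ}) excludes $Q=1$. Hence $u(l_1)=0$, and (\ref{concave}) contradicts $u<0$ just before $l_1$. Thus $v(l_1)<0$, and (\ref{exit}) with $\varphi\leq2$ gives $r(l_1)^2\leq\kappa$. This proves (ii).

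The rest of the argument is common to the two cases. Suppose that some critical point has $r\leq r_1$. The reflection $l\to-l$ reverses the signs of $u$ and $v$, so we may assume $u\leq0$ there. By (i), $\mathcal S$ is non-empty and has a largest element $l_0$. Take $l_1$ from (ii). A critical point in $(l_0,l_1)$ would belong to $\mathcal S$, so there is none, and $v<0$ on $(l_0,l_1]$. Since $v\to1$, there is a first critical point $l_2>l_1$, and $r(l_2)<r(l_1)\leq r_1$. As $l_2\notin\mathcal S$, property (i) forces $u(l_2)>0$.

We now apply (i) and (ii) to the reflected wormhole, starting from $l_2$. In the original orientation, they provide a point $l_3<l_2$ such that $v(l_3)>0$ and $u>0$ on $(l_3,l_2)$. But $v\leq0$ on $[l_0,l_2]$, so $l_3<l_0$. It follows that $u(l_0)>0$, which contradicts $l_0\in\mathcal T$.

Restoring the units, we have proved the following result. {\em For all $\alpha,\lambda>0$, the radius $r_0$ of any critical point of an asymptotically flat wormhole, and in particular of any throat, satisfies}
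\begin{equation}
r_0^2>\frac{32\pi\alpha}{3}=r_*^2\quad\text{if}\quad\alpha<\frac{3\lambda}{2}\,,\qquad\qquad
r_0^2>\frac{16\pi\lambda}{3}=\frac{r_*^2}{3}\quad\text{if}\quad\alpha\geq\frac{3\lambda}{2}\,.\label{result2}
\end{equation}
The first inequality is sharp, because every larger radius was realized in Sec. {\bf 3}. It fails for every $\alpha>3\lambda/2$, since then $r_*^2=16\pi\lambda<32\pi\alpha/3$.

About the ends, the proof used only that $Q\to0$ and that $v$ has the sign of $l$ for large $|l|$. The bound therefore also covers wormholes with ends like those of (\ref{core1}).

\section{Conclusions}

We have shown that the full trace anomaly, with arbitrary positive coefficients, supports smooth and complete wormholes with Schwarzschild asymptotics at both ends. The throat radius and the mass are independent parameters, provided that $r_0>r_*$ and $M$ is large enough. For $\alpha=\lambda$ the exterior is exactly Schwarzschild, and (\ref{closed}) gives a shell-free example in closed form.

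We have also shown that the anomaly imposes a minimal throat. In terms of the central charges, the infimum $\mathcal A_{\min}$ of the throat areas of all static, spherically symmetric and asymptotically flat solutions obeys
\begin{equation}
\mathcal A_{\min}=\frac{8a}{3}\quad\text{for}\quad\frac ac<\frac32\,,\qquad\qquad
\frac{4c}{3}\leq\mathcal A_{\min}\leq4c\quad\text{for}\quad\frac ac\geq\frac32\,.
\end{equation}
In the first range, the condition found in Ref. \cite{CCS} for one particular metric is thus universal. Since only the trace equation enters, the lower bounds hold in every quantum state. They lie well above the Planck area when the number of fields is large.

For $n_0$ scalars, $n_{1/2}$ Dirac fermions and $n_1$ vectors one has $360a=n_0+11n_{1/2}+62n_1$ and $120c=n_0+6n_{1/2}+12n_1$ \cite{Duff}. The sharp result therefore applies to any set of scalars and fermions. It also applies to the Standard Model fields, treated as free and conformal, for which $(n_0,n_{1/2},n_1)=(4,45/2,12)$ and $a/c=1991/1698$. The threshold $3/2$ coincides with the upper bound on $a/c$ for $\mathcal N=1$ superconformal theories \cite{HM}, so all such theories that do not saturate it are covered as well. General unitary theories satisfy $a/c\leq31/18$ \cite{HM}. In the remaining window we have determined $\mathcal A_{\min}$ only up to a factor of three.

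Our existence results have the same status as those of Refs. \cite{CCS,MZL}. The source is conserved and has the correct trace, but we have not exhibited a quantum state that produces its traceless part, which carries most of the mass when $M$ is large. The conjectured achronal averaged null energy condition \cite{GO} would forbid such a state for any wormhole joining two separate asymptotically flat regions. We have not studied stability, and a $\Box R$ term in the anomaly would raise the order of (\ref{trace}) and require a new analysis.

\end{document}
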